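\documentclass{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\anick}{T^{2n+1}(2^{r})}
\newcommand{\curly}{S^{2n+1}\{\underline{2}^{r}\}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\RP}{\mathbf{R}P}

\begin{document}

\title{The mod-$4$ Anick fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Cohen's conjecture on $2$-primary Anick fibrations in full. For all
$n\geq 1$ and $r\geq 2$ there is a homotopy fibration
$S^{2n-1}\to\anick\to\Omega S^{2n+1}$ whose connecting map, followed by the
double suspension, is the $2^{r}$-power map on $\Omega^{2}S^{2n+1}$. Theriault
had proved this for $r\geq 3$. We obtain $\anick$ as the fiber of a map from
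$\Omega\curly$ to Gray's space $BW_{n}$, and so also obtain the $2$-primary
versions of the secondary $EHP$ fibrations. When $n$ is odd the range $r\geq 2$
is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and work $p$-locally. An \emph{Anick fibration} is a homotopy
fibration sequence
\[\Omega^{2}S^{2n+1}\xrightarrow{\varphi_{r}}S^{2n-1}\longrightarrow
  T^{2n+1}(p^{r})\longrightarrow\Omega S^{2n+1}\]
in which $\varphi_{r}$, followed by the double suspension $E^{2}$, is homotopic
to the $p^{r}$-power map. At odd primes, factorizations of the power map through
$E^{2}$ go back to Cohen, Moore and Neisendorfer~\cite{CMN}. The fibration was
constructed for all $r\geq 1$ by Anick~\cite{A} when $p\geq 5$, and by Gray and
Theriault~\cite{GT} when $p\geq 3$.

Cohen conjectured that at $p=2$ the fibration exists for every $r\geq 2$.
Theriault~\cite{T2} proved this for $r\geq 3$. He also factored the
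$4^{th}$-power map through $E^{2}$, but did not realize the factorization by a
connecting map, and we know of no later progress on the case $r=2$. We settle
that case, by an argument which covers the whole conjectured range. From now on
$p=2$.

\begin{theorem}\label{main}
For all $n\geq 1$ and $r\geq 2$ there is a homotopy fibration sequence
\[\Omega^{2}S^{2n+1}\xrightarrow{\varphi_{r}}S^{2n-1}\longrightarrow
  \anick\longrightarrow\Omega S^{2n+1}\]
such that $E^{2}\circ\varphi_{r}$ is homotopic to the $2^{r}$-power map on
$\Omega^{2}S^{2n+1}$.
\end{theorem}

This is deduced from a stronger result, whose statement needs some notation.
Write $\underline{k}$ for a map of degree $k$ on a sphere, and $k$ for the
$k^{th}$-power map on a loop space. Let $\curly$ be the homotopy fiber of
$\underline{2}^{r}$ on $S^{2n+1}$. Gray~\cite{G2} showed that the fiber $W_{n}$
of $E^{2}$ has a classifying space $BW_{n}$, and that $E^{2}$ is the fiber of a
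map $\nu\colon\Omega^{2}S^{2n+1}\to BW_{n}$.

\begin{theorem}\label{extension}
For all $n\geq 1$ and $r\geq 2$ there is a map
$\overline{H}\colon\Omega\curly\to BW_{n}$ whose composite with the connecting
map $\Omega^{2}S^{2n+1}\to\Omega\curly$ is homotopic to $\nu$.
\end{theorem}

The space $\anick$ is the homotopy fiber of $\overline{H}$. In particular, the
secondary $EHP$ fibrations predicted by Gray~\cite{G3}, and constructed at odd
primes in~\cite{GT}, exist at $2$ as well.

\begin{corollary}\label{EHP}
For all $n\geq 1$ and $r\geq 2$ there are homotopy fibrations
\begin{gather*}
\anick\longrightarrow\Omega\curly\longrightarrow BW_{n},\\
\curly\longrightarrow\Omega T^{2n+3}(2^{r})\longrightarrow BW_{n+1}.
\end{gather*}
\end{corollary}

To our knowledge Theorem~\ref{extension} is new for every $r$. Its odd primary
analogue is proved in~\cite{GT} from the fact that $BW_{n}$ is an $H$-space of
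exponent $p$. At $2$ no $H$-structure on $BW_{n}$ is known in general. The
construction in~\cite{T2} avoids $BW_{n}$ by making two successive extensions,
and in doing so loses a factor of $2$.

We keep from~\cite{GT} the plan of extending $\nu$ across homotopy pushouts. At
each stage the obstruction is four times an element in a homotopy group of a
space of maps into $BW_{n}$, based at the map constructed so far. We do not know
that these groups have exponent $4$. Instead we find two conditions on the map
which force the particular obstruction to vanish, and we show that the extension
can be chosen to satisfy the same two conditions. The main outside ingredient is
Richter's factorization~\cite{R} of the squaring map on $\Omega^{2}S^{4n+1}$,
which appeared after~\cite{T2}.

Finally, the hypothesis $r\geq 2$ cannot be removed.

\begin{proposition}\label{sharp}
If $n$ is odd then the squaring map on $\Omega^{2}S^{2n+1}$ does not factor
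through $E^{2}$. So for odd $n$ an Anick fibration exists if $r\geq 2$ and does
not exist if $r=1$.
\end{proposition}

We claim no novelty for the failure at $r=1$. It is stated without proof
in~\cite{T1} that $T^{2n+1}(2)$ cannot exist unless $n\in\{2,4,8\}$. We neither
use nor verify that statement for even $n$. The case of even $n$ and $r=1$ lies
outside Cohen's conjecture and is not decided here.

Section~\ref{sec:background} collects known results and draws a consequence for
$W_{2n}$. Sections~\ref{sec:translate} and~\ref{sec:pushout} prepare the target
and the source of $\overline{H}$ respectively. Theorems~\ref{main}
and~\ref{extension} and Corollary~\ref{EHP} are proved in
Section~\ref{sec:construction}, with the inductive step deferred to
Section~\ref{sec:deferred}. Proposition~\ref{sharp} is proved in
Section~\ref{sec:sharp}.

\section{Background on the double suspension}\label{sec:background}

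Spaces are compactly generated and of $CW$ homotopy type. They are localized
at~$2$, except that complexes used only as domains of maps need not be. Let
\[S^{k}\xrightarrow{E}\Omega S^{k+1}\xrightarrow{H}\Omega S^{2k+1}\]
be the $EHP$ fibration. In the next theorem the fibrations and part~(a) are due
to Gray~\cite{G2}, and part~(b) is due to Richter~\cite{R}.

\begin{theorem}\label{GR}
For $n\geq 1$ there are homotopy fibrations
\[S^{2n-1}\xrightarrow{E^{2}}\Omega^{2}S^{2n+1}\xrightarrow{\nu}BW_{n},\qquad
  BW_{n}\xrightarrow{j}\Omega^{2}S^{4n+1}\xrightarrow{\phi}S^{4n-1}\]
such that
\begin{enumerate}
\item[(a)] $j\circ\nu\simeq\Omega H$;
\item[(b)] $E^{2}\circ\phi$ is homotopic to the squaring map on
$\Omega^{2}S^{4n+1}$. \qed
\end{enumerate}
\end{theorem}

The space $W_{n}\simeq\Omega BW_{n}$ is $(4n-4)$-connected and
$\pi_{4n-3}(W_{n})\cong\Z/2$. The following facts are classical. For (a) and (b)
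see~\cite[\S 4]{C}, and for (c) see~\cite{W}.

\begin{theorem}\label{classical}
For an odd dimensional sphere $S^{2k+1}$ the following hold:
\begin{enumerate}
\item[(a)] twice the map $\Omega H\colon\Omega^{2}S^{2k+1}\to\Omega^{2}S^{4k+1}$
is null homotopic;
\item[(b)] $\Omega^{2}\underline{2}^{r}\simeq 2^{r}$ on $\Omega^{2}S^{2k+1}$ for
$r\geq 2$;
\item[(c)] the Whitehead product $[\iota,[\iota,\iota]]$ is zero. \qed
\end{enumerate}
\end{theorem}

Fix $n$, put $m=2n$, and abbreviate
\[G=\Omega^{2}S^{m+1},\quad B=BW_{n},\quad X=S^{2m-1},\quad
  \Gamma=\Omega^{2}S^{2m+1},\quad W=W_{m}.\]
We take $\Gamma$ to be a topological group. Theorem~\ref{GR} gives homotopy
fibration sequences
\[B\xrightarrow{j}\Gamma\xrightarrow{\phi}X,\qquad
  W\xrightarrow{g}X\xrightarrow{E^{2}}\Gamma\xrightarrow{\nu'}BW_{m}.\]

For an unbased space $Y$ and a based space $Z$, let $Z^{Y}$ be the space of all
maps $Y\to Z$, based at the constant map. Thus $[L,Z^{Y}]=[L\wedge Y_{+},Z]$ for
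a based complex $L$. We write $[L,Z^{Y}]_{u}$ or $\pi_{k}(Z^{Y},u)$ when the
basepoint is some other map $u$. If $Z$ is a loop space, multiplication by $u$
identifies $[L,Z^{Y}]$ with $[L,Z^{Y}]_{u}$. Elements of $[L,Z]$ are regarded as
elements of $[L,Z^{Y}]$ which are constant in $Y$.

The map $\gamma$ in the next lemma is adapted from~\cite[\S 5]{T2}. Part~(c) is
known from~\cite{BCGMR,T2}, but we need the finer information in (a) and (b).

\begin{lemma}\label{gamma}
For any $Y$ and $k\geq 2$ there is a homomorphism
$\gamma_{*}\colon\pi_{k}(X^{Y})\to\pi_{k}(W^{Y})$ such that
\begin{enumerate}
\item[(a)] $\gamma_{*}g_{*}$ is multiplication by $2$;
\item[(b)] $\gamma_{*}$ vanishes on multiples of $2$ and on Whitehead products.
\end{enumerate}
Consequently,
\begin{enumerate}
\item[(c)] $4\cdot\pi_{k}(W^{Y})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Theorem~\ref{GR}(b) implies that $\nu'\circ 2\simeq\ast$. As $\Omega\nu'$ is an
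$H$-map, $2\circ\Omega\nu'\simeq\ast$ as well. A null homotopy gives a diagram of
fibration sequences
\[\begin{CD}
\Omega W @>{\Omega g}>> \Omega X @>>> \Omega\Gamma @>{\Omega\nu'}>> W\\
@VV{2}V @VV{\gamma}V @VVV @VV{2}V\\
\Omega W @= \Omega W @>>> \ast @>>> W.
\end{CD}\]
This defines $\gamma$ and proves (a).

Let $\beta\in\pi_{k}(X^{Y})$. By Theorem~\ref{classical}(a), the adjoint of
$2\beta$ lifts through $E\colon S^{2m-2}\to\Omega X$. The composite
$\gamma\circ E$ is null homotopic because $\Omega W$ is $(4m-5)$-connected. So
$\gamma_{*}(2\beta)=0$. Together with (a), this proves (c).

Any Whitehead product in $X^{Y}$ factors through the composite
\[\Sigma\Omega X\wedge\Omega X\longrightarrow X\vee X\xrightarrow{\nabla}X,\]
where the left map is the fiber of $X\vee X\to X\times X$. The domain is
equivalent to a wedge of spheres on which the left map is a sum of iterated
Whitehead products of the two inclusions~\cite{G1}. By
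Theorem~\ref{classical}(c), those of length at least three vanish after folding.
Hence every Whitehead product in $X^{Y}$ has the form $[\iota,\iota]\circ\xi$
for some $\xi\colon S^{k}\wedge Y_{+}\to S^{4m-3}$. Now $[\iota,\iota]=g\circ e$
for some $e\in\pi_{4m-3}(W)\cong\Z/2$. Since $W$ is a loop space,
\[\gamma_{*}([\iota,\iota]\circ\xi)=2(e\circ\xi)=(2e)\circ\xi=0.\qedhere\]
\end{proof}

\section{Translates of the map $\phi$}\label{sec:translate}

Let $f\colon Y\to B$ be a map and put $h=j\circ f$. For a suspension $L$, the
fibration $B^{Y}\to\Gamma^{Y}\to X^{Y}$, based at $f$, gives an exact sequence
\begin{equation}\label{les}
[\Sigma L,X^{Y}]\xrightarrow{\ i\ }[L,B^{Y}]_{f}\xrightarrow{\ j_{*}\ }
[L,\Gamma^{Y}]\xrightarrow{\ D_{f}\ }[L,X^{Y}].
\end{equation}
Here $[L,\Gamma^{Y}]_{h}$ has been identified with $[L,\Gamma^{Y}]$. So $D_{f}$
is induced by the family of maps
\[\phi_{y}\colon\Gamma\longrightarrow X,\qquad\phi_{y}(b)=\phi(b\cdot h(y)),\]
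which is made into a family of based maps using the null homotopy of
$\phi\circ h$ supplied by $f$. As $\phi$ is not known to be an $H$-map, $D_{f}$
may depend on $f$.

The next proposition controls this dependence on the bottom cell. Regard $E^{2}$
as an element of $\pi_{2m-1}(\Gamma^{Y})$, and let $\iota\in\pi_{2m-1}(X^{Y})$
be the class of the identity map of $X$.

\begin{proposition}\label{kappa}
There is a map $\kappa\colon\Gamma\to\Omega^{2m-1}W$ such that
\begin{enumerate}
\item[(a)] $D_{f}(E^{2})=2\iota+g_{*}(\kappa\circ h)$ for every
$f\colon Y\to B$;
\item[(b)] $2\kappa\circ\Omega H\colon G\to\Omega^{2m-1}W$ is null homotopic.
\end{enumerate}
\end{proposition}

\begin{proof}
The element $2E^{2}\in\pi_{2m-1}(\Gamma^{X},E^{2})$ is sent by $\nu'$ to a
multiple of $2$ in
\[\pi_{2m-1}((BW_{m})^{X})\cong\pi_{2m-1}(BW_{m})\oplus\pi_{4m-2}(BW_{m})
  \cong\Z/2,\]
and therefore to zero. So it lifts to a map $\tau\colon S^{2m-1}\times X\to X$
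such that $\tau(\ast,-)$ is the identity and
$E^{2}\circ\tau\simeq 2E^{2}\circ\pr_{1}+E^{2}\circ\pr_{2}$. In particular,
$\tau(-,\ast)$ has degree~$2$.

Define $\Phi,\Phi_{0}\in\pi_{2m-1}(X^{\Gamma},\phi)$ by
\[\Phi(s)(b)=\phi(E^{2}(s)\cdot b),\qquad\Phi_{0}(s)(b)=\tau(s,\phi(b)).\]
By Theorem~\ref{GR}(b), $E^{2}$ sends both to the class $2E^{2}$ in
$\pi_{2m-1}(\Gamma^{\Gamma},E^{2}\circ\phi)$. The fibration
$X^{\Gamma}\to\Gamma^{\Gamma}\to(BW_{m})^{\Gamma}$ then shows that
$\Phi-\Phi_{0}$ is the boundary of an element
$\kappa\in\pi_{2m-1}(W^{\Gamma})$. Precompose with $h$ and move the basepoint
along the null homotopy of $\phi\circ h$. Then $\Phi$ becomes $D_{f}(E^{2})$,
the class $\Phi_{0}$ becomes $2\iota$, and the boundary map becomes $g_{*}$.
This proves (a).

For (b), take $Y=G$ and $f=\nu$, so that $h\simeq\Omega H$. Put
$\rho=D_{\nu}(E^{2})$. By (a) and Lemma~\ref{gamma},
\[2\kappa\circ h=\gamma_{*}g_{*}(\kappa\circ h)=\gamma_{*}(\rho-2\iota)
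  =\gamma_{*}(\rho).\]
It therefore suffices to show that $\rho$ is the sum of a Whitehead product and
a multiple of $2$.

The connecting map of the fibration $\Omega S^{m}\to G\to\Gamma$ restricts on
the bottom cell to a map $a\colon S^{2m-2}\to\Omega S^{m}$ adjoint to
$\pm[\iota_{m},\iota_{m}]$. Let $C$ be the mapping cone of $a$, with pinch map
$c\colon C\to S^{2m-1}$. There is a map $C\to G$ whose composite with $\Omega H$
is $\pm E^{2}\circ c$. Since $\Omega H$ is an $H$-map, the composite
\[C\xrightarrow{\ c\ }S^{2m-1}\xrightarrow{\ \pm\rho\ }X^{G}\]
is adjoint to
\[C\times G\longrightarrow G\times G\xrightarrow{\text{mult}}G
  \xrightarrow{\Omega H}\Gamma\xrightarrow{\ \phi\ }X.\]
This is null homotopic because $\phi\circ\Omega H$ is. So $\rho$ factors through
$\Sigma a\colon S^{2m-1}\to\Sigma\Omega S^{m}$.

Consider the James splitting
$\Sigma\Omega S^{m}\simeq S^{m}\vee S^{2m-1}\vee S^{3m-2}\vee\cdots$, whose first
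two components are the evaluation map and the adjoint of $H$. The group
$\pi_{2m-1}$ of this wedge is $\pi_{2m-1}(S^{m})\oplus\pi_{2m-1}(S^{2m-1})$. The
components of $\Sigma a$ are $\pm[\iota_{m},\iota_{m}]$ and its Hopf invariant,
which is $\pm 2$. Hence $\rho=\pm[\alpha,\alpha]+2\beta$ for some
$\alpha\in\pi_{m}(X^{G})$ and $\beta\in\pi_{2m-1}(X^{G})$, as required.
\end{proof}

Define
\[\epsilon=E^{2}\circ\underline{2}\colon X\longrightarrow\Gamma.\]
Then $\epsilon\simeq 2\circ E^{2}$, so by Theorem~\ref{GR}(b),
\begin{equation}\label{epsilon}
\epsilon_{*}=2E^{2}_{*}\qquad\text{and}\qquad\epsilon\circ\phi\simeq 4.
\end{equation}

\begin{corollary}\label{four}
Suppose that $2\kappa\circ h$ is null homotopic and $L$ is a double suspension.
Then $D_{f}(\epsilon_{*}z)=4z$ for all $z\in[L,X^{Y}]$.
\end{corollary}

\begin{proof}
We have $D_{f}(\epsilon)=2D_{f}(E^{2})=4\iota+g_{*}(2\kappa\circ h)=4\iota$.
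This says that the family of based self-maps $\phi_{y}\circ\epsilon$ of $X$ is
homotopic to the constant family $\underline{4}$. Thus
$D_{f}(\epsilon_{*}z)=\underline{4}\circ z$, which is $4z$ by
Theorem~\ref{classical}(b).
\end{proof}

\section{Pushouts and the fiber of the degree $4$ map}\label{sec:pushout}

Let $J$ be a topological group modelling $\Omega S^{m+1}$, with a homomorphism
$q\colon J\to J$ modelling $\Omega\underline{4}$. As a model for
$\Omega S^{m+1}\{\underline{4}\}$ we use
\[A=\{(x,\omega)\mid x\in J,\ \omega\colon[0,1]\to J,\ \omega(0)=1,\
   \omega(1)=q(x)\}.\]
This is a group under pointwise multiplication. The projection
$\pi\colon A\to J$ is a homomorphism and a fibration. Its kernel is $\Omega J$,
which we take as our model for $G$.

Let $P=S^{m-1}\cup_{4}e^{m}$ be the mod-$4$ Moore space, with pinch map
$p\colon P\to S^{m}$. The cofibration
$P\xrightarrow{p}S^{m}\xrightarrow{\underline{4}}S^{m}$ gives a null homotopy of
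$q\circ E\circ p$, and hence a based map
\[V\colon P\longrightarrow A\qquad\text{with}\qquad\pi\circ V=E\circ p.\]
The restriction of $V$ to the bottom cell is a map $t'\colon S^{m-1}\to G$
representing $\pm E^{2}$. Reparametrize so that all the paths in the image of
$V$ equal $1$ on $[0,\frac12]$. Choose $t\colon S^{m-1}\to G$ homotopic to $t'$
such that all the loops $t(s)$ equal $1$ on $[\frac12,1]$. Then
\begin{equation}\label{commute}
t(s)V(v)=V(v)t(s)\qquad\text{for all $s\in S^{m-1}$ and $v\in P$.}
\end{equation}

Given a $CW$-complex $K$ and a map $\xi\colon K\to J$, define
\[\xi^{+}\colon S^{m}\times K\longrightarrow J,\qquad
  \xi^{+}(s,k)=E(s)\xi(k).\]
Let $Y\subseteq K\times A$ and $Y^{+}\subseteq S^{m}\times K\times A$ be the
pullbacks of $\pi$ along $\xi$ and $\xi^{+}$. Then $Y$ is the part of $Y^{+}$
lying over $\ast\times K$, and $G$ acts on both spaces by left multiplication.
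Define
\[\mu\colon P\times Y\longrightarrow Y^{+},\qquad
  \mu(v,k,a)=(p(v),k,V(v)a).\]
For $s\in S^{m-1}\subseteq P$ we have $\mu(s,y)=t'(s)y$. By~\eqref{commute},
\begin{equation}\label{equivariant}
\mu(v,t(s)y)=t(s)\mu(v,y).
\end{equation}
The next lemma is a variant of the clutching construction used
in~\cite{G2,GT}.

\begin{lemma}\label{pushout}
There is a homotopy pushout
\[\begin{CD}
S^{m-1}\times Y @>{\mu}>> Y\\
@VVV @VVV\\
P\times Y @>{\mu}>> Y^{+}.
\end{CD}\]
In particular, $Y^{+}/Y\simeq S^{m}\wedge Y_{+}$, and $\mu$ induces
$p\wedge 1\colon P\wedge Y_{+}\to S^{m}\wedge Y_{+}$.
\end{lemma}

\begin{proof}
The space $S^{m}\times K$ is the homotopy pushout of
$P\times K\leftarrow S^{m-1}\times K\to K$. The map $\mu$ identifies $P\times Y$
with the pullback of the fibration $Y^{+}\to S^{m}\times K$ to $P\times K$. Now
apply Mather's cube lemma~\cite{M}.
\end{proof}

We also need to measure how far a map is from being invariant under $t$. If $G$
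acts on a space $Y$ and $u\colon Y\to\Gamma$ is a map, define
\[\delta u\colon Y\longrightarrow\Omega^{m-1}\Gamma,\qquad
  \delta u(y)(s)=u(t(s)y)\cdot u(y)^{-1}.\]
As $\Gamma$ is homotopy commutative, $\delta$ is additive on homotopy classes.

There is a similar operation for an arbitrary based target $Z$, provided that we
smash with a double suspension $L$. The map $(s,y)\mapsto t(s)y$ induces a
homomorphism
\[[L\wedge Y_{+},Z]\longrightarrow[L\wedge(S^{m-1}\times Y)_{+},Z]\cong
  [L\wedge Y_{+},Z]\oplus[S^{m-1}\wedge L\wedge Y_{+},Z].\]
Its first component is the identity, and we denote the second by $\delta$. This
operation is natural in $Z$, is natural for suspension maps in $L$, and is
unchanged if $t$ is replaced by $t'$. When $Z=\Gamma$ it agrees with the
previous operation applied to maps $L\times Y\to\Gamma$, since the two group
structures involved coincide.

\section{The construction of the space $\anick$}\label{sec:construction}

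We now specify the structure that is carried through the induction. A
\emph{lift} of a map $u\colon Y\to Z_{2}$ through $e\colon Z_{1}\to Z_{2}$ will
mean a map $z\colon Y\to Z_{1}$ together with a homotopy $e\circ z\simeq u$.

\begin{definition}\label{admissible}
Let $Y$ be the pullback of $\pi$ along a map $\xi\colon K\to J$. If $n\geq 2$,
an \emph{admissible structure} on $Y$ consists of
\begin{enumerate}
\item[(i)] a map $f\colon Y\to B$, for which we write $h=j\circ f$;
\item[(ii)] a lift $z\colon Y\to\Omega^{m-1}X$ of $\delta h$ through
$\Omega^{m-1}\epsilon$;
\item[(iii)] a null homotopy of $2\kappa\circ h\colon Y\to\Omega^{2m-1}W$.
\end{enumerate}
If $n=1$, an admissible structure consists of (i) alone.
\end{definition}

\begin{lemma}\label{start}
The fiber $G$ of $\pi$ has an admissible structure with $f=\nu$.
\end{lemma}

\begin{proof}
Here $h\simeq\Omega H$ is an $H$-map, and $h\circ t$ is null homotopic by
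connectivity. So $\delta h$ is null homotopic, and we may take $z$ to be
constant in (ii). Proposition~\ref{kappa}(b) provides (iii).
\end{proof}

The inductive step is as follows. It is proved in Section~\ref{sec:deferred}.

\begin{proposition}\label{step}
For any $\xi\colon K\to J$, every admissible structure on $Y$ extends to an
admissible structure on $Y^{+}$.
\end{proposition}

Iterating this gives structures over the products $(S^{m})^{k}$. To make them
descend to the James construction, we apply the proposition just once, to a
universal example.

\begin{proof}[Proof of Theorem~\ref{extension}]
First let $r=2$. Let $\mathcal{E}$ be the simplicial set whose $k$-simplices are
the pairs consisting of a map $\Delta^{k}\to J$ and an admissible structure on
the corresponding pullback of $\pi$. A simplicial map $K\to\mathcal{E}$ is then
the same as a map $|K|\to J$ together with an admissible structure on the
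pullback of $\pi$. In particular, the identity of $\mathcal{E}$ gives a map
$\xi\colon|\mathcal{E}|\to J$ and an admissible structure over it.

Apply Proposition~\ref{step} to this structure, with $S^{m}$ regarded as a
simplicial set. The result is a simplicial map
\[S^{m}\times\mathcal{E}\longrightarrow\mathcal{E},\qquad(s,k)\mapsto s\cdot k,\]
such that $\ast\cdot k=k$ and, on realizations, $\xi(s\cdot k)=E(s)\xi(k)$. The
James construction $J(S^{m})$ is the free monoid on $S^{m}$ with the basepoint
as unit, so this map extends to an action of $J(S^{m})$ on $\mathcal{E}$.

Lemma~\ref{start} gives a vertex of $\mathcal{E}$ over $1\in J$. Its orbit map
$J(S^{m})\to\mathcal{E}$ covers the multiplicative extension
$\sigma\colon|J(S^{m})|\to J$ of $E$. Thus there is a map $\sigma^{*}A\to B$
which restricts to $\nu$ on $G$. By James' theorem~\cite{J}, $\sigma$ is a
$2$-local equivalence, and therefore so is $\sigma^{*}A\to A$. As $B$ is
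$2$-local, we obtain a map $\overline{H}\colon A\to B$ whose restriction to $G$
is homotopic to $\nu$.

For $r>2$, the factorization
$\underline{2}^{r}\simeq\underline{4}\circ\underline{2}^{r-2}$ gives a map
$\curly\to S^{2n+1}\{\underline{4}\}$ which is compatible with the connecting
maps from $\Omega S^{2n+1}$. Loop this map and compose with the map just
constructed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Define $\anick$ to be the homotopy fiber of $\overline{H}$.
Theorem~\ref{extension} gives a diagram
\[\begin{CD}
\Omega^{2}S^{2n+1} @>{\varphi_{r}}>> S^{2n-1} @>>> \anick @>>> \Omega S^{2n+1}\\
@| @VV{E^{2}}V @VVV @|\\
\Omega^{2}S^{2n+1} @>{\Omega^{2}\underline{2}^{r}}>> \Omega^{2}S^{2n+1} @>>>
   \Omega\curly @>>> \Omega S^{2n+1}\\
@. @VV{\nu}V @VV{\overline{H}}V\\
@. BW_{n} @= BW_{n}
\end{CD}\]
in which the top two rows and the middle two columns are homotopy fibration
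sequences. This defines $\varphi_{r}$. By the upper left square and
Theorem~\ref{classical}(b),
$E^{2}\circ\varphi_{r}\simeq\Omega^{2}\underline{2}^{r}\simeq 2^{r}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{EHP}]
The first fibration is the definition of $\anick$. For the second, the fiber of
$\varphi_{r}\colon\Omega^{2}S^{2n+3}\to S^{2n+1}$ is $\Omega T^{2n+3}(2^{r})$.
So the fiber of the composite
\[\Omega T^{2n+3}(2^{r})\longrightarrow\Omega^{2}S^{2n+3}\xrightarrow{\ \nu\ }
  BW_{n+1}\]
is the fiber of $\varphi_{r}\circ E^{2}$. This self-map of $S^{2n+1}$ has degree
$2^{r}$, since $E^{2}\circ\varphi_{r}\simeq 2^{r}$.
\end{proof}

\section{Deferred proofs}\label{sec:deferred}

It remains to prove Proposition~\ref{step}. Fix an admissible structure on $Y$,
and define
\[o\in\pi_{m-1}(B^{Y},f)\qquad\text{by}\qquad o(s)(y)=f(t'(s)y).\]
By Lemma~\ref{pushout}, any extension $\bar{o}\in[P,B^{Y}]_{f}$ of $o$ gives a
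map $f^{+}\colon Y^{+}\to B$ which extends $f$ and satisfies
$f^{+}\circ\mu\simeq\bar{o}$. Such an extension exists if and only if $4o=0$.

If $n=1$ this is all we need. In that case $B\simeq\Omega^{2}(S^{3}\langle
3\rangle)$ is a loop space. Its $4^{th}$-power map is null homotopic, because
the $4^{th}$-power map on $\Omega^{2}S^{3}$ factors through
$S^{1}$~\cite[Theorem~1.4]{T2}. So $4\cdot\pi_{1}(B^{Y},f)=0$, and
Proposition~\ref{step} holds.

From now on let $n\geq 2$. Then $m\geq 4$, so $S^{m-1}$ and $P$ are double
suspensions and the identity map of $P$ has order $4$. Thus
\begin{equation}\label{exponent}
4\cdot[P,Z]=0\qquad\text{for every based space $Z$.}
\end{equation}
We first extend $f$, keeping control of the composite with $j$.

\begin{lemma}\label{extendf}
There is an extension $f^{+}\colon Y^{+}\to B$ of $f$, and an extension
$\bar{z}\in[P,X^{Y}]$ of $z\in\pi_{m-1}(X^{Y})$, such that $h^{+}=j\circ f^{+}$
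satisfies
\[h^{+}\circ\mu=\epsilon_{*}\bar{z}+h\circ\pr_{2}\qquad
  \text{in $[P\times Y,\Gamma]$.}\]
\end{lemma}

\begin{proof}
We use the exact sequence~\eqref{les}. By (iii) and Corollary~\ref{four},
$D_{f}\epsilon_{*}$ is multiplication by $4$ when $L$ is $S^{m-1}$, $S^{m}$ or
$P$. By (ii), $j_{*}o=\delta h=\epsilon_{*}z$. Therefore
\[4z=D_{f}(\epsilon_{*}z)=D_{f}(j_{*}o)=0,\]
and $z$ extends to some $\bar{z}_{1}\in[P,X^{Y}]$. By~\eqref{exponent},
$D_{f}(\epsilon_{*}\bar{z}_{1})=4\bar{z}_{1}=0$. So
$\epsilon_{*}\bar{z}_{1}=j_{*}\bar{o}_{1}$ for some
$\bar{o}_{1}\in[P,B^{Y}]_{f}$.

The restriction $o_{1}$ of $\bar{o}_{1}$ to $S^{m-1}$ has the same image under
$j_{*}$ as $o$. Hence $o-o_{1}=i(w)$ for some $w\in\pi_{m}(X^{Y})$. The relation
$D_{f}(\epsilon_{*}w)=4w$ is a homotopy commutative square
\[\begin{CD}
S^{m} @>{\underline{4}}>> S^{m}\\
@V{\epsilon_{*}w}VV @VV{w}V\\
\Gamma^{Y} @>>> X^{Y}.
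\end{CD}\]
It extends to a map from the cofibration sequence
$S^{m-1}\to P\to S^{m}\to S^{m}$ to the fibration sequence
$\Omega(X^{Y})\to B^{Y}\to\Gamma^{Y}\to X^{Y}$. This gives an element
$\bar{o}_{2}\in[P,B^{Y}]_{f}$ which extends $i(w)$ and satisfies
$j_{*}\bar{o}_{2}=\pm\epsilon_{*}(w\circ p)$.

Put $\bar{o}=\bar{o}_{1}+\bar{o}_{2}$ and $\bar{z}=\bar{z}_{1}\pm w\circ p$.
Then $\bar{o}$ extends $o$, the class $\bar{z}$ extends $z$, and
$j_{*}\bar{o}=\epsilon_{*}\bar{z}$. The map $f^{+}$ determined by $\bar{o}$ has
the stated property.
\end{proof}

Both of the remaining parts of the structure are extended by means of the
following lemma.

\begin{lemma}\label{lifting}
Let $e\colon Z_{1}\to Z_{2}$ be a double loop map such that
\[4\cdot\pi_{m}(Z_{2}^{Y})\subseteq e_{*}\pi_{m}(Z_{1}^{Y}).\]
Let $u\colon Y^{+}\to Z_{2}$ be a map and let $\ell$ be a lift of $u|_{Y}$
through $e$. Suppose there is a map $\ell'\colon P\times Y\to Z_{1}$ such that
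\begin{enumerate}
\item[(a)] $e\circ\ell'\simeq u\circ\mu$;
\item[(b)] $\ell'$ and $\ell\circ\mu$ are homotopic as maps
$S^{m-1}\times Y\to Z_{1}$.
\end{enumerate}
Then $\ell$, together with its given homotopy, extends to a lift of $u$.
\end{lemma}

Note that no compatibility is required between the homotopies in (a) and (b).

\begin{proof}
By (b) and Lemma~\ref{pushout}, there is a map $\ell^{+}\colon Y^{+}\to Z_{1}$
which extends $\ell$ and satisfies $\ell^{+}\circ\mu\simeq\ell'$. The given
homotopy $e\circ\ell\simeq u|_{Y}$ is a null homotopy of $u-e\circ\ell^{+}$ on
$Y$. So this difference determines an element
\[\theta\in[Y^{+}/Y,Z_{2}]\cong\pi_{m}(Z_{2}^{Y}).\]
By (a), the image of $\theta$ under the composite
\[\pi_{m}(Z_{2}^{Y})\xrightarrow{\ p^{*}\ }[P\wedge Y_{+},Z_{2}]
  \longrightarrow[P\times Y,Z_{2}]\]
is zero. The second map is injective, since $Y$ is a retract of $P\times Y$ and
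$Z_{2}$ is a loop space. Thus $p^{*}\theta=0$, which means that $\theta$ is
divisible by $4$. By hypothesis, $\theta=e_{*}\theta_{1}$ for some $\theta_{1}$.

Add to $\ell^{+}$ the composite
$Y^{+}\to Y^{+}/Y\xrightarrow{\theta_{1}}Z_{1}$. This replaces $\theta$ by zero,
so the given homotopy on $Y$ now extends over $Y^{+}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step} for $n\geq 2$]
Take $f^{+}$ and $\bar{z}$ from Lemma~\ref{extendf}. We must extend (ii) and
(iii).

\medskip\noindent
\emph{Extending} (iii). Apply Lemma~\ref{lifting} with $Z_{1}=\ast$,
$Z_{2}=\Omega^{2m-1}W$ and $u=2\kappa\circ h^{+}$. The condition on $e$ holds by
Lemma~\ref{gamma}(c), and (b) is vacuous. So we need only show that $u\circ\mu$
is null homotopic.

By~\eqref{epsilon}, the map $h^{+}\circ\mu$ represents the element
$\epsilon_{*}\bar{z}=2E^{2}_{*}\bar{z}$ of $[P,\Gamma^{Y}]_{h}$, which is
divisible by $2$. Composition with $\kappa$ is a homomorphism from this group to
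$[P,Z_{2}^{Y}]_{\kappa\circ h}$, because $P$ is a suspension. Hence
\[\kappa\circ h^{+}\circ\mu=2\zeta+\kappa\circ h\circ\pr_{2}\qquad
  \text{in $[P\times Y,Z_{2}]$}\]
for some $\zeta\in[P,Z_{2}^{Y}]$. Doubling gives
$u\circ\mu=4\zeta+2\kappa\circ h\circ\pr_{2}$. The first term vanishes
by~\eqref{exponent}, and the second vanishes by (iii) on $Y$.

\medskip\noindent
\emph{Extending} (ii). Apply Lemma~\ref{lifting} with
$e=\Omega^{m-1}\epsilon$, $u=\delta h^{+}$ and $\ell=z$. The condition on $e$
holds because $\epsilon\circ\phi\simeq 4$. Consider the class
\[\delta\bar{z}\in[S^{m-1}\wedge P\wedge Y_{+},X]
  =[P\wedge Y_{+},\Omega^{m-1}X],\]
and define
\[\ell'=z\circ\pr_{2}-\delta\bar{z}\in[P\times Y,\Omega^{m-1}X].\]

We check (a). By~\eqref{equivariant}, $u\circ\mu=\delta(h^{+}\circ\mu)$, where
$G$ acts on $P\times Y$ through $Y$. So Lemma~\ref{extendf} gives
\[u\circ\mu=\epsilon_{*}\delta\bar{z}+\delta h\circ\pr_{2}
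  =\epsilon_{*}(\delta\bar{z}+z\circ\pr_{2}).\]
This differs from $\epsilon_{*}\ell'$ by
$2\epsilon_{*}\delta\bar{z}=4E^{2}_{*}\delta\bar{z}$, which is zero
by~\eqref{exponent}.

We check (b). Let $s'$ denote a point of the bottom cell of $P$, and let $s$
denote the loop coordinate of $\Omega^{m-1}X$. Recall that
$\delta z\in[S^{m-1}\wedge S^{m-1}\wedge Y_{+},X]$ has the coordinate of the
action written first. On $S^{m-1}\times Y$ we have
$z(\mu(s',y))=z(t'(s')y)$. So $z\circ\mu-z\circ\pr_{2}$ is represented by
\[(s',y,s)\longmapsto\delta z(s',s,y).\]
On the other hand, $\bar{z}$ extends $z$, so the restriction of $\delta\bar{z}$
is represented by
\[(s',y,s)\longmapsto\delta z(s,s',y).\]
As $m-1$ is odd, the interchange map of $S^{m-1}\wedge S^{m-1}$ has degree $-1$.
The two classes are therefore negatives of each other, which proves (b).

\medskip
Thus the whole admissible structure extends over $Y^{+}$.
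\end{proof}

\section{The case $r=1$}\label{sec:sharp}

\begin{proof}[Proof of Proposition~\ref{sharp}]
If $n=1$, a factorization of the squaring map through $S^{1}$ would imply that
$2\cdot\pi_{6}(S^{3})=0$. But this group is $\Z/4$.

Let $n\geq 3$ be odd, put $k=2n-1$, and work stably. The second summand in the
Snaith splitting~\cite{S} of $G=\Omega^{2}S^{k+2}$ is
$M=\Sigma^{k}\RP_{k}^{k+1}$. This is a mod-$2$ Moore spectrum with cells in
dimensions $2k$ and $2k+1$. Let $a\colon M\to G$ and $b\colon G\to M$ be the
inclusion and the projection. By connectivity $b\circ E^{2}$ is null, so it
suffices to show that the squaring map induces a nonzero self-map of $M$.

Stably, the squaring map is the sum of twice the identity and the composite
\[G\xrightarrow{\ \overline{\Delta}\ }G\wedge G\longrightarrow G\]
of the reduced diagonal and the Hopf construction. For dimension reasons
$\overline{\Delta}\circ a$ factors through the bottom cell of $G\wedge G$ by a
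map $d\colon M\to S^{2k}$. We can recover $d$ by composing with the smash square
of the stable evaluation $G\to S^{k}$.

In the configuration space model of $G$, that smash square sends a pair of
points with labels $x_{1},x_{2}$ to the sum of the four terms
$x_{i}\wedge x_{j}$. The terms with $i=j$ are null because $S^{k}$ is a
suspension, and the other two give the transfer of the double cover of unordered
pairs by ordered pairs. So $d$ is the restriction to $M$ of the transfer
$\Sigma^{k}\RP_{k}^{\infty}\to S^{2k}$. The cofiber of this transfer is
$\Sigma^{k+1}\RP_{k-1}^{\infty}$, and so the cofiber of $d$ is
$\Sigma^{k+1}\RP_{k-1}^{k+1}$.

The group $[M,S^{2k}]\cong\Z/2$ is detected by $Sq^{2}$ in the cofiber. Since
$k-1\equiv 0\pmod 4$, we have $Sq^{2}x^{k-1}=\binom{k-1}{2}x^{k+1}=0$, and so
$d=0$. The squaring map therefore induces twice the identity on $M$. This is
nonzero, as the identity of the mod-$2$ Moore spectrum has order~$4$.
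\end{proof}

For even $n$ this obstruction vanishes, by Theorem~\ref{GR}(b). However, our
construction does not then carry over to $r=1$. Its inductive step plays
divisibility by $4$ against Lemma~\ref{gamma}(c) and~\eqref{exponent}, and the
identity map of the mod-$2$ Moore space does not have order $2$.

\begin{thebibliography}{BCGMR}

\bibitem[A]{A} D. Anick, \emph{Differential algebras in topology}, Research
Notes in Math. \textbf{3}, A K Peters, 1993.

\bibitem[BCGMR]{BCGMR} M.G. Barratt, F. Cohen, B. Gray, M. Mahowald and
W. Richter, Two results on the $2$-local $EHP$ spectral sequence,
\emph{Proc. Amer. Math. Soc.} \textbf{123} (1995), 1257--1261.

\bibitem[C]{C} F.R. Cohen, A course in some aspects of classical homotopy
theory, \emph{Lecture Notes in Math.} \textbf{1286}, Springer, 1987, 1--92.

\bibitem[CMN]{CMN} F.R. Cohen, J.C. Moore and J.A. Neisendorfer, The double
suspension and exponents of the homotopy groups of spheres,
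\emph{Ann. of Math.} \textbf{110} (1979), 549--565.

\bibitem[G1]{G1} B. Gray, A note on the Hilton--Milnor theorem,
\emph{Topology} \textbf{10} (1971), 199--201.

\bibitem[G2]{G2} B. Gray, On the iterated suspension, \emph{Topology}
\textbf{27} (1988), 301--310.

\bibitem[G3]{G3} B. Gray, $EHP$ spectra and periodicity. I: Geometric
constructions, \emph{Trans. Amer. Math. Soc.} \textbf{340} (1993), 595--616.

\bibitem[GT]{GT} B. Gray and S. Theriault, An elementary construction of
Anick's fibration, \emph{Geom. Topol.} \textbf{14} (2010), 243--275.

\bibitem[J]{J} I.M. James, Reduced product spaces, \emph{Ann. of Math.}
\textbf{62} (1955), 170--197.

\bibitem[M]{M} M. Mather, Pull-backs in homotopy theory,
\emph{Canad. J. Math.} \textbf{28} (1976), 225--263.

\bibitem[R]{R} W. Richter, A conjecture of Gray and the $p$-th power map on
$\Omega^{2}S^{2np+1}$, \emph{Proc. Amer. Math. Soc.} \textbf{142} (2014),
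2151--2160.

\bibitem[S]{S} V.P. Snaith, A stable decomposition of $\Omega^{n}S^{n}X$,
\emph{J. London Math. Soc.} \textbf{7} (1974), 577--583.

\bibitem[T1]{T1} S.D. Theriault, Anick's fibration and the odd primary homotopy
exponent of spheres, arXiv:0803.3205.

\bibitem[T2]{T2} S.D. Theriault, $2$-Primary Anick fibrations,
\emph{J. Topol.} \textbf{4} (2011), 479--503. Numbering refers to
arXiv:0804.2359.

\bibitem[W]{W} G.W. Whitehead, \emph{Elements of homotopy theory}, Graduate
Texts in Math. \textbf{61}, Springer, 1978.

\end{thebibliography}

\end{document}
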